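# A Bijective Inverse Scattering Transform for the Kulish–Sklyanin Model with Arbitrary Constant Boundary Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the direct and inverse scattering problems for the Kulish–Sklyanin model (KSM) with any number of components and arbitrary constant boundary conditions (CBC). The method covers the multi-component NLS equations (MNLS) on all four classical series of Hermitian symmetric spaces, with either sign of the nonlinearity. The potential approaches its two limits in the Schwartz sense, and nothing is assumed about its spectrum. We characterize the scattering data and reduce the inverse problem to a planar $\bar\partial$-problem, which is uniquely solvable for all $x$ and $t$. This gives a bijective scattering transform and a global solution of the Cauchy problem. It also gives the fundamental analytic solutions (FAS) for spectral curves of higher genus.

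## 1. Introduction

Inverse scattering on a constant background goes back to the work of Zakharov and Shabat on the defocusing NLS equation [1]. The scalar Lax operator has one pair of branch points, and its theory is presented in [2]. Fordy and Kulish [3] attached an MNLS to every Hermitian symmetric space. The KSM [4] belongs to the series BD.I, and its three-component version describes a spin-1 condensate.

For MNLS with CBC, first studied in [5], each nonzero singular value of the boundary matrix produces a pair of branch points. Most of the literature treats a single pair. This is automatic for the vector NLS equation [6, 7, 8]. For the spin-1 equation it is enforced by taking $Q_\pm^2$ proportional to the identity [9, 10], a restriction also present in the recent paper [11].

Gerdjikov and Smirnov [12] dropped this restriction for the KSM and kept only isospectrality of the two asymptotic operators. They showed that the asymptotic eigenvalues live on a curve of genus 1. For potentials without discrete eigenvalues they sketched a construction of the FAS and formulated a Riemann–Hilbert problem (RHP) on that curve. The solution of the inverse problem was left open. To our knowledge, neither its solvability nor a description of the scattering data has been established when there are several pairs of branch points.

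Our aim is to prove both. The main result, Theorem 4, is a bijection between *all* Schwartz potentials with prescribed limits and the gauge classes of data satisfying four conditions. It goes beyond [12] in the following respects.

- The limits $Q_+$ and $Q_-$ are arbitrary and need not be isospectral.
- Eigenvalues (including embedded ones), zeros of the principal minors of any number and order, spectral singularities and virtual levels are all allowed.
- The inverse problem is solved for every admissible set of data and every $(x,t)$.
- The series A.III, C.I, D.III and BD.I are treated together, with both signs.

The key step is to choose Jost solutions that are smooth, rather than analytic, on the whole $\lambda$-plane, branch points included. Their $\bar\partial$-derivatives carry both the continuous and the discrete data.

Several ingredients come from earlier work. The $\bar\partial$-dressing method is due to Zakharov and Manakov [13] and Beals and Coifman [14]. Non-analytic extensions of jump matrices were used by McLaughlin and Miller [15]. Zhou [16] accommodated spectral singularities on the zero background by means of redundant data. Bilman and Miller [17] did so for the scalar focusing equation with CBC. We also use a vanishing lemma in the spirit of [18], the formal diagonalization of [19], and Shabat's relation between FAS and Gauss decompositions [20].

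Section 2 fixes the Lax pair. Section 3 contains the direct problem, the FAS, the time dependence and the inverse problem. Section 4 is a discussion. The Jost solutions are constructed in Appendices A and B.

## 2. The Kulish–Sklyanin model and its Lax pair

Let $N=n_1+n_2$ and $J=\mathrm{diag}(1_{n_1},-1_{n_2})$. Let $\mathfrak G\subset GL_N(\mathbb C)$ be a connected algebraic group, closed under Hermitian conjugation, whose Lie algebra $\mathfrak g$ contains $J$. Then $\mathfrak G$ is reductive and $\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$, where the summands are the lower-left, block-diagonal and upper-right parts. Put $\mathfrak p=\mathfrak p^-\oplus\mathfrak p^+$.

Fix $\epsilon=1$ (defocusing) or $\epsilon=-1$ (focusing). The Lax pair is

$$
\psi_x=U\psi,\quad \psi_t=V\psi,\qquad U=Q-i\lambda J,\quad V=2\lambda U+iJ(Q_x-Q^2),\quad Q=\begin{pmatrix}0&q\\ \epsilon q^\dagger&0\end{pmatrix}\in\mathfrak p. \tag{1}
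$$

Its compatibility condition is

$$
iq_t+q_{xx}-2\epsilon\,qq^\dagger q=0. \tag{2}
$$

Rectangular, symmetric and antisymmetric matrices $q$ give the series A.III, C.I and D.III.

For BD.I we use the Clifford algebra form of the KSM (see, e.g., [21]). Take Hermitian $\gamma_1,\dots,\gamma_d$ with $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$, and set $q=2^{-1/2}\sum v_a\gamma_a$. Then $\mathfrak g$ is $so(d+2)$ in a spinor representation, and (2) becomes

$$
iv_t+v_{xx}-\epsilon\big(2|v|^2v-(v\cdot v)\bar v\big)=0 .
$$

This is the KSM of [12] after a unitary change of basis.

Let $\eta=J$ if $\epsilon=1$ and $\eta=1$ if $\epsilon=-1$. Define $X^\sharp(\lambda)=\eta X(\bar\lambda)^\dagger\eta$ for matrices and $f^\sharp(\lambda)=\eta f(\bar\lambda)^\dagger$ for rows. This operation commutes with $\bar\partial=\partial/\partial\bar\lambda$. We call a $\mathfrak G$-valued function *real* if $g^\sharp g=1$, and a $\mathfrak g$-valued function *real* if $X^\sharp=-X$. Thus $U$ and $V$ are real.

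Fix any two constant potentials $Q_\pm$. The phase space $\mathcal M$ consists of the smooth potentials for which $Q-Q_\pm$ and all its derivatives decrease faster than any power of $x$ as $x\to\pm\infty$.

Below, $\partial^\beta$ denotes a derivative in $\mathrm{Re}\,\lambda$ and $\mathrm{Im}\,\lambda$, and $M$ is an arbitrary positive exponent. A function is *negligible* on a region if it and all its derivatives $\partial^\beta$ are $O((1+|x|+|\lambda|)^{-M})$ there. By the interpolation inequality on unit discs, it suffices that the function obeys these bounds and each $\partial^\beta$ grows at most polynomially.

## 3. Kulish–Sklyanin model for constant boundary conditions

### 3.1 The asymptotic operators

Put $U_\pm=Q_\pm-i\lambda J$. The $x$-independent solutions of (2), and the corresponding solutions of (1), are

$$
Q_\pm(t)=e^{-itJQ_\pm^2}Q_\pm e^{itJQ_\pm^2},\qquad \Phi_\pm(x,t,\lambda)=e^{-itJQ_\pm^2}e^{(x+2\lambda t)U_\pm}.
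$$

The functions $\Phi_\pm$ are entire, real and $\mathfrak G$-valued.

For large $|\lambda|$ define

$$
w_\pm=\exp\Big(-\tfrac12\,\mathrm{artanh}\frac{iJQ_\pm}{\lambda}\Big),\qquad K_\pm=\lambda\Big(1-\frac{Q_\pm^2}{\lambda^2}\Big)^{1/2}.
$$

Iterated commutators show that odd powers of an element of $\mathfrak p$ lie in $\mathfrak p$. Hence $w_\pm$ is $\mathfrak G$-valued, and it is real. Since $JQ_\pm$ anticommutes with $J$,

$$
\Lambda_\pm:=w_\pm^{-1}U_\pm w_\pm=-iJK_\pm\in\mathfrak k .
$$

The matrix $K_\pm$ is normal. Its eigenvalues are $k=\lambda(1-\epsilon\rho^2/\lambda^2)^{1/2}$, where $\rho$ runs over the singular values of $Q_\pm$. For large $\lambda$ we have $k=\lambda+O(1/\lambda)$ and $\mathrm{Im}\,k=(1+o(1))\,\mathrm{Im}\,\lambda$.

If $\epsilon=1$, then $w_\pm$ and $K_\pm$ extend holomorphically to both half-planes $\mathbb C_\pm$, and $\mathrm{Im}\,k$ has the sign of $\mathrm{Im}\,\lambda$. They have continuous boundary values away from the branch points $\pm\rho$.

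Expanding $K_\pm$ in $1/\lambda$ gives

$$
\Phi_\pm w_\pm=A_\pm e^{-i\theta J},\qquad \theta=\lambda x+2\lambda^2t, \tag{3}
$$

where $A_\pm(x,t,\lambda)$ is holomorphic at $\lambda=\infty$ and equals $1$ there. On the set

$$
\Omega=\{\lambda:\ |\lambda|\,|\mathrm{Im}\,\lambda|\le2\}
$$

the functions $e^{\pm2i\theta}$ are bounded and have polynomially bounded derivatives, locally uniformly in $(x,t)$.

### 3.2 The Jost solutions

The condition $\psi_\pm e^{-xU_\pm}\to1$ as $x\to\pm\infty$ fixes a solution only up to a right factor from the unipotent group

$$
\mathcal N_\pm(\lambda)=\{g\in\mathfrak G:\ e^{xU_\pm}ge^{-xU_\pm}\to1\ \text{ as } x\to\pm\infty\}.
$$

We use this freedom to make $\psi_\pm$ smooth in $\lambda$. Since $U$ is holomorphic in $\lambda$, the matrices

$$
s=\psi_+^{-1}\psi_-,\qquad \omega_\pm=\psi_\pm^{-1}\bar\partial\psi_\pm \tag{4}
$$

do not depend on $x$. Wherever $w_\pm$ are defined, we write $T=w_+^{-1}sw_-$ and $\tilde\omega_\pm=w_\pm^{-1}\omega_\pm w_\pm$. We denote the $J$-blocks of $T$ by $T_{ab}$, and put $\mathrm{Re}\,X=(X+X^\dagger)/2$.

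**Definition 1.** *Admissible data* are smooth real maps $s:\mathbb C\to\mathfrak G$ and $\omega_\pm:\mathbb C\to\mathfrak g$ with the following properties.

- **(S1)** $\bar\partial s=s\omega_--\omega_+s$.
- **(S2)** $e^{xU_\pm}\omega_\pm e^{-xU_\pm}$ is negligible on $\{\pm x\ge0\}\times\mathbb C$.
- **(S3)** $s\to1$ as $\lambda\to\infty$. For large $\lambda\notin\Omega$, the matrices $T$ and $\tilde\omega_\pm$ commute with $J$.
- **(S4)** (Only for $\epsilon=1$.) $\det T_{11}\ne0$ in $\mathbb C_+$, and on each bounded subset of $\mathbb C_+$ the matrix

$$
\Gamma=w_+\begin{pmatrix}1&0\\2T_{21}T_{11}^{-1}&-1\end{pmatrix}w_+^{-1}
$$

satisfies $|\Gamma|\le C/\mathrm{Im}\,\lambda$ and $\mathrm{Re}(\Gamma J)\ge-C$.

Two sets of admissible data are *equivalent* if

$$
s'=g_+^{-1}sg_-,\qquad \omega'_\pm=g_\pm^{-1}\omega_\pm g_\pm+g_\pm^{-1}\bar\partial g_\pm
$$

for smooth $g_\pm(\lambda)\in\mathcal N_\pm(\lambda)$ that tend to $1$ as $\lambda\to\infty$.

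At real $\lambda$ where both $U_\pm$ have imaginary spectrum, the groups $\mathcal N_\pm$ are trivial and $s$ is the classical scattering matrix. The inequalities in (S4) are restrictions only near branch points and real zeros of $\det T_{11}$. They take the place of the sign condition on the norming constants of dark solitons.

**Definition 2.** A *Jost pair* for $Q\in\mathcal M$ is a pair of smooth real solutions $\psi_\pm:\mathbb R\times\mathbb C\to\mathfrak G$ of $\psi_x=U\psi$ such that:

- i) $\xi_\pm=\psi_\pm e^{-xU_\pm}$ tends to $1$ as $x\to\pm\infty$, for each $\lambda$;
- ii) $\xi_\pm\to1$ as $\lambda\to\infty$, for each $x$ with $\pm x\ge0$;
- iii) the data (4) satisfy (S1)–(S3).

**Theorem 1.** *Every $Q\in\mathcal M$ has a Jost pair.*

The proof is given in Appendix B.

**Lemma 1.** *Let $\epsilon=1$ and assume (S1)–(S3). Then $\det T_{11}$ is holomorphic in $\mathbb C_+$, and $\bar\partial\Gamma=[\Gamma,\omega_+]$ away from its zeros. The data of a Jost pair satisfy (S4).*

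*Proof.* By (S2), $\tilde\omega_\pm$ is nilpotent and has components only in those eigenspaces of $\mathrm{ad}\,\Lambda_\pm$ that decay as $x\to\pm\infty$. So in $\mathbb C_+$

$$
\tilde\omega_+=\begin{pmatrix}a&0\\c&d\end{pmatrix},\qquad \tilde\omega_-=\begin{pmatrix}a'&*\\0&*\end{pmatrix},\qquad \mathrm{tr}\,a=\mathrm{tr}\,a'=0 .
$$

Condition (S1) reads $\bar\partial T=T\tilde\omega_--\tilde\omega_+T$. It gives $\bar\partial T_{11}=T_{11}a'-aT_{11}$, whence $\bar\partial\det T_{11}=0$. For $\varrho=T_{21}T_{11}^{-1}$ it gives $\bar\partial\varrho=\varrho a-d\varrho-c$, which is the equation for $\Gamma$.

Every vector solution of $\psi_x=U\psi$ satisfies

$$
(\psi^\dagger J\psi)_x=2\,\mathrm{Im}\,\lambda\,|\psi|^2. \tag{5}
$$

For $\lambda\in\mathbb C_+$ the solutions in $\psi_-w_-(\mathbb C^{n_1}\oplus0)$ decay at $-\infty$, and those in $\psi_+w_+(0\oplus\mathbb C^{n_2})$ decay at $+\infty$. By (5), the form defined by $J$ is positive on the first space and negative on the second. The two spaces are therefore complementary, which means $\det T_{11}\neq0$.

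Write $\psi=\psi_+(0,\lambda)$. The holomorphic matrix $\Gamma_0=\psi\Gamma\psi^{-1}$ equals $1$ on the first space and $-1$ on the second. For $u_1,u_2$ in these spaces,

$$
\mathrm{Re}\,(u_1+u_2)^\dagger J\Gamma_0(u_1+u_2)=u_1^\dagger Ju_1-u_2^\dagger Ju_2\ge0 . \tag{6}
$$

Hence $\mathrm{Re}(\Gamma_0J)\ge0$, and the Herglotz representation gives $|\Gamma_0|\le C/\mathrm{Im}\,\lambda$ on bounded sets. By reality,

$$
\Gamma J=\psi(\lambda)^{-1}(\Gamma_0J)\big(\psi(\bar\lambda)^{-1}\big)^\dagger .
$$

Since $\psi(\bar\lambda)-\psi(\lambda)=O(\mathrm{Im}\,\lambda)$, (S4) follows. ∎

### 3.3 The FAS

In this subsection only, let $\epsilon=1$ and $Q_+^2=Q_-^2$. This is the case in which one modification of the $M$-operator, as in [12], makes both boundary values stationary. Then $K_+=K_-$.

Let $\rho_1>\dots>\rho_r\ge0$ be the distinct singular values of $Q_\pm$, and let $k_1,\dots,k_r$ be the corresponding eigenvalues of $K_\pm$. From $\partial k/\partial(\rho^2)=-1/(2k)$ we get

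$$
\mathrm{Im}\,k_1>\dots>\mathrm{Im}\,k_r>0\quad\text{throughout }\mathbb C_+ .
$$

Split $\mathbb C^N$ into the eigenspaces of $\Lambda_\pm$, which do not depend on $\lambda$. Order them as $-ik_1,\dots,-ik_r,ik_r,\dots,ik_1$, omitting absent ones. Triangularity and principal minors refer to these blocks.

**Theorem 2.** *Let $Q\in\mathcal M$. The upper principal minors of $T$ are holomorphic in $\mathbb C_+$, the lower ones are holomorphic in $\mathbb C_-$, and all tend to $1$ at infinity. Let $T=T^\mp D^\pm(S^\pm)^{-1}$ be the Gauss decompositions in $\mathbb C_\pm$. Then*

$$
\chi^\pm=\psi_-w_-S^\pm=\psi_+w_+T^\mp D^\pm
$$

*are $\mathfrak G$-valued solutions, meromorphic in $\mathbb C_\pm$, with poles only at zeros of the minors. They do not depend on the Jost pair, and $\chi^\pm e^{i\lambda xJ}\to1$ as $\lambda\to\infty$. For almost every real $\lambda$,*

$$
\chi^+=\chi^-G,\qquad G=(S^-)^{-1}w_-(\lambda-i0)^{-1}w_-(\lambda+i0)\,S^+ . \tag{7}
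$$

*Proof.* Consider $\mathbb C_+$; the other half-plane is symmetric. By (S2), $\tilde\omega_+$ is strictly lower triangular and $\tilde\omega_-$ is strictly upper triangular. So each upper principal submatrix of $T$ satisfies the equation $\bar\partial T=T\tilde\omega_--\tilde\omega_+T$ with truncated, traceless coefficients. Its determinant is holomorphic, and it tends to $1$ by (S3).

Put $\chi'=\psi_+w_+T^-$. Then $(\chi')^{-1}\bar\partial\chi'$ is strictly lower triangular and $(\chi^+)^{-1}\bar\partial\chi^+$ is strictly upper triangular. Since $\chi^+=\chi'D^+$, both vanish, and so does $\bar\partial D^+$. The Gauss factors are smooth functions divided by products of minors, so the singularities of $\chi^+$ are poles.

The block structure is the eigenspace decomposition of $\mathrm{Re}\,\Lambda_\pm\in\mathfrak g$. Hence the Gauss factors lie in $\mathfrak G$ when $T$ is near $1$, and $\chi^+\in\mathfrak G$ by analytic continuation. Changing the Jost pair multiplies $T$ by a lower unipotent matrix on the left and an upper one on the right, which leaves $\chi^+$ unchanged. The normalization follows from (3), (S3) and Definition 2.

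By Privalov's uniqueness theorem, the boundary values of the minors are nonzero almost everywhere. Since $\psi_-$ has no jump, (7) follows. ∎

The proof also shows that $\tilde\omega_+=-(\bar\partial T^-)(T^-)^{-1}$ and $\tilde\omega_-=-(\bar\partial S^+)(S^+)^{-1}$ in $\mathbb C_+$. So in this case $s$ alone determines the data.

**Remark 1.** Suppose $\rho_r>0$. The curve $k_a^2=\lambda^2-\rho_a^2$, $a=1,\dots,r$, has $2^r$ sheets and $2r\cdot2^{r-1}$ simple ramification points. Its genus is therefore $1+2^{r-1}(r-2)$. The regions with a fixed ordering of the exponents are the lifts of $\mathbb C_\pm$, and on each of them the FAS is $\chi^\pm$ with relabelled columns. For the KSM,

$$
\rho_{1,2}^2=\tfrac12\Big(|v_\pm|^2\pm\sqrt{|v_\pm|^4-|v_\pm\cdot v_\pm|^2}\Big).
$$

We recover the genus 1 curve of [12], whose eigenvalues are $z_{1,2}=k_1\pm k_2$ and whose spectral parameter is $2\lambda$.

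**Remark 2.** Isospectrality alone does not guarantee a Gauss decomposition. Take $d=3$, let $\gamma_a$ be the Pauli matrices, and let $q$ be off-diagonal. Let $q_{12}$ pass from $\rho_2$ to $\rho_1$ and $q_{21}$ from $\rho_1$ to $\rho_2$. The Lax operator splits into two $2\times2$ systems, and the dominant modes at the two ends belong to different summands. With the exponents ordered at both ends, the first principal minor vanishes identically. Theorems 1, 3 and 4 cover this case too.

### 3.4 The $t$-dependence of the scattering data

We return to arbitrary $\epsilon$ and $Q_\pm$. Given admissible data, define

$$
W_\pm(x,t,\lambda)=\Phi_\pm\omega_\pm\Phi_\pm^{-1},\qquad \Sigma(x,t,\lambda)=\Phi_+s\,\Phi_-^{-1}.
$$

**Lemma 2.** *The maps $(x,t)\mapsto W_\pm$ are smooth with values in the Schwartz space $\mathcal S(\mathbb C)$. The functions $W_\pm$ and their $(x,t)$-derivatives are negligible for $\pm x\ge0$, locally uniformly in $t$. For each $(x,t)$, $\Sigma\to1$ as $\lambda\to\infty$.*

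*Proof.* For large $\lambda$, (3) gives

$$
W_\pm=A_\pm e^{-i\theta J}\tilde\omega_\pm e^{i\theta J}A_\pm^{-1},\qquad \Sigma=A_+e^{-i\theta J}Te^{i\theta J}A_-^{-1}.
$$

Conjugation by $e^{-i\theta J}$ multiplies the off-diagonal blocks by $e^{\mp2i\theta}$. By (S3) these blocks are supported in $\Omega$. This proves the first and last claims.

Next, $W_\pm(x,t)=\Phi_\pm(0,t)W_\pm(x,0)\Phi_\pm(0,t)^{-1}$. The off-diagonal part of $w_\pm^{-1}W_\pm(x,0)w_\pm$ is again supported in $\Omega$ for large $\lambda$, so the same argument and (S2) give negligibility. Derivatives in $x$ and $t$ are commutators with polynomials in $\lambda$. ∎

Since $w_\pm$ evolves by conjugation with the block-diagonal matrix $e^{-itJQ_\pm^2}$, the linearly evolved data

$$
s(t)=\Sigma(0,t,\cdot),\qquad \omega_\pm(t)=W_\pm(0,t,\cdot) \tag{8}
$$

satisfy (S1)–(S3) relative to $Q_\pm(t)$.

### 3.5 The inverse scattering problem

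We look for a continuous matrix $\xi$ such that

$$
\bar\partial\xi=\xi W_+(x,t,\cdot),\qquad \xi\to1\quad\text{as }\lambda\to\infty. \tag{9}
$$

Equivalently, $\xi=1+\mathcal C(\xi W_+)$, where $\mathcal Cf(\lambda)=\pi^{-1}\int f(\mu)(\lambda-\mu)^{-1}d^2\mu$.

**Lemma 3.** *Let the data be admissible and fix $(x,t)$. If a continuous row $e$ satisfies $\bar\partial e=eW_+$ and tends to $0$ at infinity, then $e=0$.*

*Proof.* The row $e$ is smooth by elliptic regularity, and $e=\mathcal C(eW_+)=O(1/\lambda)$. On a small disc a Neumann series gives an invertible solution $g$ of $\bar\partial g=gW_+$, and $eg^{-1}$ is holomorphic there. Thus $e$ either has isolated zeros or vanishes identically. It suffices to show that $e(\lambda)=0$ for large real $\lambda$.

If $\epsilon=-1$, then $ee^\sharp$ is entire and decays, so it vanishes. On the real axis it equals $|e|^2$.

Let $\epsilon=1$. Put $f=e\Phi_+$, so that $\bar\partial f=f\omega_+$ and $\bar\partial f^\sharp=-\omega_+f^\sharp$. By Lemma 1,

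$$
F(\lambda)=f\Gamma f^\sharp=f(\lambda)\,\Gamma J\,f(\bar\lambda)^\dagger=e\,\Phi_+\Gamma\Phi_+^{-1}e^\sharp
$$

is holomorphic in $\mathbb C_+$. By (3) and (S3), $\Phi_+\Gamma\Phi_+^{-1}\to J$ as $\lambda\to\infty$ in the closed upper half-plane. Hence $F=O(\lambda^{-2})$. On bounded sets $f(\bar\lambda)-f(\lambda)=O(\mathrm{Im}\,\lambda)$, so (S4) bounds $\mathrm{Re}\,F$ from below there. Therefore $\mathrm{Re}\,F\ge-C$ in all of $\mathbb C_+$.

At almost every real $\lambda$ the matrices $w_\pm$ have limits from above and $\det T_{11}\neq0$, by Privalov's theorem. At such a point $\Gamma$ has a limit, with eigenspaces

$$
s\,w_-(\mathbb C^{n_1}\oplus0)\ \text{ for }+1,\qquad w_+(0\oplus\mathbb C^{n_2})\ \text{ for }-1 .
$$

Apply (5) to the constant potentials $Q_\pm$ and let $\mathrm{Im}\,\lambda\to0$. Since $s^\dagger Js=J$ on the real axis, the form $J$ is nonnegative on the first space and nonpositive on the second. The computation (6) gives $\mathrm{Re}(\Gamma J)\ge0$. So $\mathrm{Re}\,F(\lambda+i0)\ge0$ almost everywhere.

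The nonnegative harmonic function $\mathrm{Re}\,F+C$ dominates the Poisson integral of its boundary values. Hence $\mathrm{Re}\,F\ge0$ in $\mathbb C_+$. Harnack's inequality gives $\mathrm{Re}\,F(i)\le y\,\mathrm{Re}\,F(iy)$ for $y\geq1$, and the right side tends to $0$. Thus $\mathrm{Re}\,F\equiv0$. For large real $\lambda$ we have $\mathrm{Re}\,F(\lambda+i0)\ge\frac12|e|^2$, so $e$ vanishes there. ∎

**Theorem 3.** *For any admissible data and any $(x,t)\in\mathbb R^2$, problem (9) has a unique solution. The matrix*

$$
Q(x,t)=Q_+(t)+\frac{i}{\pi}\Big[J,\int_{\mathbb C}\xi W_+\,d^2\lambda\Big] \tag{10}
$$

*is a smooth potential of the form (1) and solves (2). All derivatives of $Q-Q_\pm(t)$, including order zero, decrease rapidly as $x\to\pm\infty$, locally uniformly in $t$. The potential $Q(\cdot,t)$ has a Jost pair with the data (8).*

*Proof.* **Solvability.** The operator $e\mapsto\mathcal C(eW_+)$ is compact on the continuous rows vanishing at infinity. By Lemma 3 and the Fredholm alternative, (9) has a unique solution. By Lemma 2 and elliptic regularity it is smooth in all variables.

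The product $\xi\xi^\sharp$ is entire, hence equal to $1$. So $\xi$ is invertible and real. Let $\varphi$ be a regular function on $GL_N$ invariant under right multiplication by $\mathfrak G$. Since $W_+\in\mathfrak g$, the function $\varphi(\xi)$ is entire, hence equal to $\varphi(1)$. Such functions separate the cosets of a reductive subgroup, so $\xi\in\mathfrak G$.

**The Lax pair.** Since $\xi W_+$ decreases rapidly,

$$
\xi=1+\frac{\xi_1}{\lambda}+\frac{\xi_2}{\lambda^2}+O(\lambda^{-3}),\qquad \xi_1=\frac1\pi\int\xi W_+\,d^2\lambda\in\mathfrak g,
$$

and this expansion can be differentiated in $x$ and $t$. Put $\psi_+=\xi\Phi_+$. Then $\bar\partial\psi_+=\psi_+\omega_+$, so $\psi_{+,x}\psi_+^{-1}$ and $\psi_{+,t}\psi_+^{-1}$ are entire. Liouville's theorem gives

$$
\psi_{+,x}\psi_+^{-1}=Q-i\lambda J=U,\qquad \psi_{+,t}\psi_+^{-1}=2\lambda U-2\xi_{1,x}-iJQ_+^2,
$$

with $Q$ as in (10). Clearly $Q\in\mathfrak p$, and reality gives $Q^\dagger=\epsilon Q$.

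The off-diagonal part of $\xi_1$ is $-\frac i2J(Q-Q_+(t))$. The coefficient of $1/\lambda$ in the $x$-equation is

$$
\xi_{1,x}=-i[J,\xi_2]+Q\xi_1-\xi_1Q_+(t).
$$

Its block-diagonal part equals $\frac i2J(Q^2-Q_+^2)$. Hence $-2\xi_{1,x}-iJQ_+^2=iJ(Q_x-Q^2)$. Both equations (1) hold, and (2) follows.

**The boundary conditions.** By Lemma 2 and the Neumann series, $\xi-1$, $\xi_1$ and their $(x,t)$-derivatives decrease rapidly as $x\to+\infty$.

For the other end put $\psi_-=\psi_+s$ and $\xi_-=\psi_-\Phi_-^{-1}=\xi\Sigma$. By (S1) and Lemma 2, $\xi_-$ solves (9) with $W_-$ in place of $W_+$. It is invertible, so by Liouville's theorem it is the only solution. Since $\psi_-$ solves the same Lax pair, (10) also holds with $Q_-(t),\xi_-,W_-$. The same estimate now applies as $x\to-\infty$.

Finally, $\psi_\pm(x,t,\lambda)\Phi_\pm(0,t,\lambda)^{-1}$ is a Jost pair with the data (8). ∎

**Theorem 4.** *For any $Q_\pm$ and either sign $\epsilon$, the map (4) is a bijection from $\mathcal M$ onto the equivalence classes of admissible data. Its inverse is given by (9) and (10) at $t=0$. For every initial value in $\mathcal M$, formula (10) gives a global solution of (2), and this solution is unique in the class described in Theorem 3.*

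*Proof.* By Theorem 1 and Lemma 1, each $Q\in\mathcal M$ has admissible data. Two Jost pairs of $Q$ differ by $g_\pm=\psi_\pm^{-1}\psi_\pm'$, and $e^{xU_\pm}g_\pm e^{-xU_\pm}=\xi_\pm^{-1}\xi'_\pm$. So their data are equivalent, and the map is well defined. It is surjective by Theorem 3.

Suppose $Q$ and $Q'$ have equivalent data. For $x\ge0$ put $\nu=e^{xU_+}g_+e^{-xU_+}$. The matrix $\Lambda_+$ is normal, and $w_+^{-1}g_+w_+-1$ has components only in the decaying eigenspaces of $\mathrm{ad}\,\Lambda_+$. Hence $|\nu-1|\le C|g_+-1|$ for large $\lambda$. It follows that $\xi_+\nu$ and $\xi_+'$ solve the same problem (9). By uniqueness $\psi'_+=\psi_+g_+$, so $Q'=Q$ for $x\ge0$. The same argument with $\xi_-$ treats $x\le0$. Thus the map is injective.

Two solutions of (2) in the stated class with the same initial value are bounded locally in time. Their difference $u$ is a Schwartz function of $x$ and obeys $\big|\frac{d}{dt}\|u\|_{L^2}^2\big|\le C\|u\|_{L^2}^2$. Hence $u=0$. ∎

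In the setting of Section 3.3, the functions $\xi\Phi_+s\,w_-S^\pm$ are the FAS at time $t$. They satisfy (7) with a sewing function independent of $x$ and $t$. The RHP of [12], with its poles when they are present, is thus solved for all $(x,t)$ by one Fredholm equation in the $\lambda$-plane.

## 4. Discussion and conclusion

We have shown that the KSM with arbitrary CBC has a bijective scattering transform which linearizes its flow. The Riemann surface is needed to diagonalize the asymptotic operators, but it does not enter the inverse problem. This is why neither the genus nor the discrete spectrum affects the proof.

The price is that the data are defined up to a gauge. Minimal data, such as reflection coefficients, eigenvalues and norming constants, are not available in this generality from our argument. We have not treated the two exceptional Hermitian symmetric spaces, since the positivity argument uses a representation in which $J^2=1$. Slower decay of the potential and the long-time asymptotics of (9) are also left open.

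## Appendix A. A Green function that is smooth in the coefficient matrix

**Lemma 4.** *For $\ell\times\ell$ matrices $A$ there is a kernel $\mathcal G(x,y;A)$, $x,y\ge0$, smooth in $A$, with the following properties.*

- *i) For rapidly decreasing $f$, the function $u=\int_0^\infty\mathcal G(\cdot,y;A)f(y)\,dy$ solves $u'=Au+f$.*
- *ii) Fix $R$. Uniformly for $A=a1+B$ with $a\in\mathbb C$ and $\|B\|\le R$,*

$$
\|\partial_A^\beta\mathcal G\|\le C_\beta(1+y)^{c_\beta}e^{-x/(1+y)}. \tag{11}
$$

- *iii) The kernel is equivariant under linear and antilinear changes of basis.*

*Proof.* Put $Y=1+y$ and $p=\ell^2$. Let $a_j$ be the eigenvalues of $A$. The function

$$
\delta(\gamma,A)=\prod_{j,k}(2\gamma+a_j+\bar a_k)=\det(2\gamma+A\otimes1+1\otimes\bar A)
$$

is real and smooth for real $\gamma$. Fix a smooth even $\vartheta:\mathbb R\to[0,1]$ that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $(-1,1)$. On the interval $1/Y\le\gamma\le2/Y$ consider the weight $\vartheta\big((2pY)^p\delta\big)$.

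The weight equals $1$ if $\gamma$ is at distance at least $1/(4pY)$ from the real parts of all $p$ roots of $\delta$. So its integral is at least $1/(2Y)$. If $|\mathrm{Re}\,a|\ge R+3$, the weight is identically $1$. Otherwise the factors of $\delta$ and the $A$-derivatives of $\delta$ are bounded. In both cases the $A$-derivatives of the normalized weight are bounded by powers of $Y$. On its support, the spectrum of $A$ is at distance at least $cY^{-p}$ from the line $\mathrm{Re}\,z=-\gamma$.

Let $\Pi_\gamma$ be the Riesz projector for the spectrum to the right of this line, and set

$$
\mathcal G_\gamma=e^{(x-y)A}\big(\mathbf 1_{x>y}-\Pi_\gamma\big).
$$

Up to sign, $\mathcal G_\gamma$ is the integral of $(2\pi i)^{-1}e^{(x-y)z}(z-A)^{-1}$ around a part of the disc $|z-a|\le R+1$. This part lies to the left of the line if $x>y$, and to the right if $x<y$. On the contour, the resolvent is $O(Y^{p\ell})$ by Cramer's rule, and

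$$
|e^{(x-y)z}|\le e^{-\gamma(x-y)}\le e^2e^{-x/Y}.
$$

Derivatives in $A$ only add resolvent factors. Let $\mathcal G$ be the average of $\mathcal G_\gamma$ with the normalized weight. Then ii) holds. Property i) holds because $\mathcal G$ solves the homogeneous equation in $x$ and jumps by $1$ at $x=y$. Property iii) is clear from the construction. ∎

## Appendix B. Proof of Theorem 1

We describe $\psi_+$ in Steps 1–4; the construction of $\psi_-$ is symmetric.

**Step 1: an integral equation.** Let $\Lambda(\lambda)$ and $F(x,\lambda)$ be smooth, real and $\mathfrak g$-valued. For small $Z\in\mathfrak g$, the matrix $e^Ze^{x\Lambda}$ solves $\psi_x=(\Lambda+F)\psi$ exactly when

$$
Z_x=[\Lambda,Z]+b(\mathrm{ad}\,Z)F,\qquad b(z)=\frac{z}{e^z-1}.
$$

Assume that $\mathfrak g$ is a sum of fixed subspaces on each of which $\mathrm{ad}\,\Lambda$ is a scalar plus a uniformly bounded operator. Assume also that the derivatives of $\Lambda$ of positive order are bounded, and that $|\partial^\beta F|\le C_{\beta,M}(1+x)^{-M}$. Apply Lemma 4 on each summand and consider

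$$
Z(x)=\int_{x_0}^\infty\mathcal G(x,y;\mathrm{ad}\,\Lambda)\,b(\mathrm{ad}\,Z(y))F(y)\,dy,\qquad x\ge x_0\geq0 . \tag{12}
$$

If $\kappa=\int_{x_0}^\infty(1+y)^{c_0}|F|\,dy$ is small, the right side is a contraction on a small ball of bounded continuous functions, and $|Z|\le C\kappa$. The solution is real by uniqueness and Lemma 4 iii). It is smooth in $\lambda$ by the implicit function theorem.

Each $\partial^\beta Z$ solves a linear equation with a contractive linear part and a free term involving lower derivatives. By induction all of them are bounded. Inserting $e^{-x/(1+y)}\le C_M(1+y)^M(1+x)^{-M}$ in (11) then gives

$$
|\partial^\beta Z|\le C_{\beta,M}(1+x)^{-M}. \tag{13}
$$

**Step 2: bounded $\lambda$.** On any disc centred at $0$, use Step 1 with $\Lambda=U_+$, $F=Q-Q_+$ and large $x_0$. Continue the solution $e^Ze^{xU_+}$ to all $x$. It is smooth, real and $\mathfrak G$-valued. By (13), $\xi_+-1$ is negligible for $x\ge0$ on this disc. So is $\xi_+^{-1}\bar\partial\xi_+=e^{xU_+}\omega_+e^{-xU_+}$.

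**Step 3: large $\lambda$.** For $h=e^H$ put $\tilde U=h^{-1}Uh-h^{-1}h_x$. Take first a formal series $H=\sum_{j\ge1}H_j(x)\lambda^{-j}$ with $H_j\in\mathfrak p$. The coefficient of $\lambda^{1-j}$ in $\tilde U$ is $i[H_j,J]$ plus terms involving only $Q$, the earlier coefficients and their derivatives. Since $\mathrm{ad}\,J$ is invertible on $\mathfrak p$, a unique series makes $\tilde U$ block-diagonal. It is real, and its coefficients are differential polynomials in $Q$. For $Q=Q_\pm$ it is the Taylor series of $\log w_\pm$.

Choose smooth real functions $\zeta_\pm(x)$ with sum $1$ and with $\zeta_\pm=1$ near $\pm\infty$. The coefficients of $H-\zeta_+\log w_+-\zeta_-\log w_-$ are Schwartz functions of $x$. Sum this series by Borel's lemma in $\mathcal S(\mathbb R)$, using radial cutoffs in $\lambda$. For large $\lambda$ we obtain a smooth real $h(x,\lambda)\in\mathfrak G$ such that:

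- $h=1+O(1/\lambda)$, and $h-w_\pm$ decreases rapidly as $x\to\pm\infty$, with all derivatives;
- $h^{-1}\bar\partial h$ and the $\mathfrak p$-component of $\tilde U$ are negligible;
- $F=\tilde U-\Lambda_+$ satisfies $|\partial^\beta F|\le C_{\beta,M}|\lambda|^{-1}(1+x)^{-M}$ for $x\ge0$.

On $\mathfrak p^\pm$ and $\mathfrak k$, the operator $\mathrm{ad}\,\Lambda_+$ equals $\mp2i\lambda+O(1/\lambda)$ and $O(1/\lambda)$ respectively. So Step 1 applies with $x_0=0$ for large $\lambda$ and gives $Z=Z_+=O(1/\lambda)$. Define

$$
\psi_+=he^{Z}e^{x\Lambda_+}w_+^{-1}\qquad(x\ge0)
$$

and continue it to all $x$. Then $\xi_+=he^Zw_+^{-1}$ has the limits required in Definition 2.

The $\mathfrak p$-component of $b(\mathrm{ad}\,Z)F$ vanishes when $F_{\mathfrak p}=Z_{\mathfrak p}=0$. It is therefore bounded by $C(|F_{\mathfrak p}|+|F||Z_{\mathfrak p}|)$. Equation (12) gives $\sup_x|Z_{\mathfrak p}|=O(|\lambda|^{-M})$. Together with (13) and interpolation, this shows that $Z_{\mathfrak p}$ is negligible.

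Now consider

$$
\tilde W(x)=e^{x\Lambda_+}\tilde\omega_+e^{-x\Lambda_+}=(he^Z)^{-1}\bar\partial(he^Z).
$$

Its $\mathfrak p$-component is negligible, and all its derivatives are $O((1+x)^{-M})$ uniformly in $\lambda$. For $0\le x\le|\lambda|$,

$$
\tilde W_{\mathfrak k}(x)=e^{(x-|\lambda|)\,\mathrm{ad}\,\Lambda_+}\,\tilde W_{\mathfrak k}(|\lambda|)=O(|\lambda|^{-M}),
$$

because $\mathrm{ad}\,\Lambda_+=O(1/\lambda)$ on $\mathfrak k$. So $\tilde W$ is negligible, which is (S2) for large $\lambda$.

**Step 4: gluing.** Take the disc in Step 2 large enough to overlap the region of Step 3 in an annulus. There the two solutions are related by $\psi^{(2)}=\psi^{(3)}g$, where $e^{xU_+}ge^{-xU_+}-1$ is negligible for $x\ge0$. Hence $g$ is unipotent, $X=\log g$ is smooth, real and $\mathfrak g$-valued, and $e^{xU_+}Xe^{-xU_+}$ is negligible. Join the two solutions by $\psi^{(3)}e^{\tau_0X}$, where $\tau_0$ is a radial cutoff.

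We now have smooth real $\psi_\pm$ on $\mathbb R\times\mathbb C$ satisfying i) and ii) of Definition 2, together with (S2). Condition (S1) follows from (4).

**Step 5: condition (S3).** The same $h$ is used at both ends. So for large $\lambda$,

$$
T=e^{-Z_+(0)}e^{Z_-(0)}=1+O(1/\lambda),
$$

and the off-diagonal blocks of $T$ are negligible. For $\lambda\in\mathbb C_+$ factor

$$
T=e^{X_+}T_0e^{-X_-},\qquad X_\pm\in\mathfrak p^\mp,\quad [T_0,J]=0 .
$$

For $\lambda\in\mathbb C_-$ exchange $\mathfrak p^+$ and $\mathfrak p^-$. The factors are unique, hence real, and $X_\pm$ are negligible.

For large $R$ put $\tau=\vartheta(|\lambda|/R)\,\vartheta(|\lambda|\,\mathrm{Im}\,\lambda/2)$, with $\vartheta$ as in Appendix A. Replace $\psi_\pm$ by $\psi_\pm w_\pm e^{\tau X_\pm}w_\pm^{-1}$. On the support of $\tau$ we have $|\mathrm{Im}\,\lambda|\ge1/|\lambda|$. Therefore, for $\pm x\ge0$,

$$
\big|e^{x\,\mathrm{ad}\,\Lambda_\pm}\,\tau X_\pm\big|\le C_M|\lambda|^{-M}e^{-|x|/|\lambda|}.
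$$

The derivatives grow at most polynomially, so this function is negligible. All the properties obtained so far are preserved.

For large $\lambda\notin\Omega$ the new matrix $T$ equals $T_0$. The off-diagonal part of (S1) then reads

$$
T_0(\tilde\omega_-)_{\mathfrak p}=(\tilde\omega_+)_{\mathfrak p}T_0 .
$$

By (S2), the two sides lie in opposite off-diagonal blocks, so both vanish. This is (S3). ∎
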